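\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.2cm,right=2.2cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\title{A sharp dependence condition in the Baum--Katz theorem for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Th\`anh proved the Hsu--Robbins--Erd\H{o}s--Spitzer--Baum--Katz theorem for double arrays whose monotone transforms satisfy a Rosenthal inequality of sufficiently high order. We assume only an $L_r$ bound for the centered number of exceedances of a level in a rectangle. In every dimension, we find the necessary and sufficient condition on the growth of this bound for the theorem to hold under the classical moment condition. Long-range dependence is allowed. We also show that Th\`anh's order cannot be lowered, and find the exact values of $k$ for which the full Baum--Katz equivalence holds under $k$-wise independence. Finally, we prove that a Rosenthal inequality of order greater than two for monotone transforms implies its maximal version with no logarithmic factor. The analogue for moments below two solves an open problem of Th\`anh on mean convergence.
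\end{abstract}

\section{Introduction and Main Results}\label{sec.intro}

Let $\{X_{\bn},\bn\in\N^d\}$ be a random field, where $d\ge1$ and $\N^d$ is ordered coordinatewise. Put
\[
|\bn|=n_1\cdots n_d,\qquad S_{\bn}=\sum_{\bi\le\bn}X_{\bi},\qquad M_{\bn}=\max_{\bk\le\bn}|S_{\bk}-\E S_{\bk}|,
\]
the last when the field is integrable. A rate in the law of large numbers usually comes from a moment condition on the summands and a moment inequality for their sums. This paper determines how weak the second ingredient can be. Throughout,
\[
p\ge1,\qquad \frac12<\alpha\le1,\qquad \alpha p\ge1,\qquad q_*=\frac{\alpha p-1}{2\alpha-1}.
\]
Note that $q_*<1$ if and only if $p<2$. For independent copies of an integrable random variable $X$, the condition
\begin{equation}\label{mom}
\E\big(|X|^p(\log|X|)^{d-1}\big)<\infty
\end{equation}
is equivalent to
\begin{equation}\label{BK}
\sum_{\bn}|\bn|^{\alpha p-2}\,\P(M_{\bn}>\eps|\bn|^\alpha)<\infty\quad\text{for all }\eps>0 .
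\end{equation}
Also, \eqref{mom} and $\E X=0$ together are equivalent to
\begin{equation}\label{BK0}
\sum_{\bn}|\bn|^{\alpha p-2}\,\P(|S_{\bn}|>\eps|\bn|^\alpha)<\infty\quad\text{for all }\eps>0 .
\end{equation}
For $d=1$ this is the theorem of Baum and Katz \cite{BK}, which contains earlier results of Hsu, Robbins, Erd\H{o}s and Spitzer. For $d\ge2$ it is due to Gut \cite{Gut78}.

For pairwise independent sequences, Rio \cite{Rio} obtained \eqref{BK} when $\alpha p=1$, by a telescoping argument in which the truncation level depends on the length of the block. His method was developed in \cite{T20,DT}. Szynal \cite{Sz} showed that the Hsu--Robbins theorem ($p=2$, $\alpha=1$) holds under quadruplewise independence and fails under pairwise independence. Its maximal version under quadruplewise independence is in \cite{T23}. Recently, Neri \cite{Neri} proved a variational form of Rio's strong law, and Wu and Volodin \cite{WV} treated general normalizations for pairwise negatively dependent sequences. In these papers the variances of truncated sums grow at most linearly in the number of terms.

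The work closest to ours is that of Th\`anh \cite{T24}, which uses the first of the following two conditions.

\medskip\noindent\textbf{Conditions $(H_{2q})$ and $(R_{2q})$.}
Let $q\ge1$. Suppose there is a constant $K$ such that, for every finite $I\subset\N^d$ and all nondecreasing functions $f_{\bi}$ with $f_{\bi}(X_{\bi})\in L_{2q}$,
\begin{equation}\label{ros}
\E\Big|\sum_{\bi\in I}\big(f_{\bi}(X_{\bi})-\E f_{\bi}(X_{\bi})\big)\Big|^{2q}
\le K\Big(\Sigma_I\big[\E|f_{\bi}(X_{\bi})|^{2q}\big]+\Sigma_I\big[\E f_{\bi}^2(X_{\bi})\big]^q\Big).
\end{equation}
This is Condition $(H_{2q})$ if $\Sigma_I[a_{\bi}]$ means $|I|\max_{\bi\in I}a_{\bi}$. It is Condition $(R_{2q})$, the usual Rosenthal inequality, if $\Sigma_I[a_{\bi}]$ means $\sum_{\bi\in I}a_{\bi}$. Clearly $(R_{2q})$ implies $(H_{2q})$.

\begin{theorem}[Th\`anh {\cite[Theorem 1.3]{T24}}]\label{thm.T}
Let $d=2$ and let $(H_{2q})$ hold for some $q\ge1$ with $q>q_*$. Suppose that $\sup_{\bi}\P(|X_{\bi}|>t)\le\P(|X|>t)$ for all $t>0$, where $X$ satisfies \eqref{mom}. Then \eqref{BK} holds. If all $X_{\bi}$ have the law of $X$, then \eqref{mom} is also necessary.
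\end{theorem}

We use the following notation. The symbol $\log x$ means $\ln\max(x,e)$, $s'$ is the conjugate exponent of $s$, and $\overline Y=Y-\E Y$. A \emph{rectangle} is a product of $d$ finite intervals of $\N$. Sequences in $\ell^s$ are indexed by $0,1,2,\dots$, and $(z*u)_N=\sum_{j=0}^Nz_{N-j}u_j$. The constant $C$ may change from line to line and does not depend on running indices, levels or rectangles. For a random variable $X$ and $t,s>0$ we write
\[
G(t)=\P(|X|>t),\qquad \Psi_s(t)=\E\min(1,|X|^s/t^s)=st^{-s}\int_0^tx^{s-1}G(x)\,dx .
\]

Let $r>1$. A \emph{growth function} is a function $v$ on $[0,\infty)$ such that
\begin{gather*}
v(x)=x^{1/r}\ \text{ for }x\le1,\qquad v(x)\ge\sqrt x\ \text{ for }x\ge1,\\
v(x)/x^{1/r}\ \text{ is nondecreasing},\qquad v(x)/x\ \text{ is nonincreasing}.
\end{gather*}
At infinity, these functions range from the growth rate of independent sums to linear growth.

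\medskip\noindent\textbf{Condition $(C_{r,v})$.}
The field satisfies $(C_{r,v})$ \emph{with envelope $X$} if there are a constant $K$ and numbers $g_{\bi}(t)\ge\P(|X_{\bi}|>t)$ such that, for all $t>0$, all rectangles $R$, all $\bn$ and both signs,
\begin{equation}\label{count}
\Big\|\sum_{\bi\in R}\big(\1(\pm X_{\bi}>t)-\P(\pm X_{\bi}>t)\big)\Big\|_r\le Kv\Big(\sum_{\bi\in R}g_{\bi}(t)\Big),
\qquad \sum_{\bi\le\bn}g_{\bi}(t)\le|\bn|\,G(t).
\end{equation}

The choice $g_{\bi}=G$ corresponds to stochastic domination, as in Theorem \ref{thm.T}. The choice $g_{\bi}(t)=\P(|X_{\bi}|>t)$ corresponds to domination in the mean, as in \cite{Gut92}. Unlike \eqref{ros}, the condition involves only indicators, one common level, and rectangles. It also allows growth faster than $\sqrt x$.

Set
\[
\beta=\alpha-\frac{\alpha p-1}{r},\qquad u_j=(j+1)^{(d-1)/r}\,2^{-\beta j}\,v(2^j),\quad j\ge0 .
\]
We call the case $d=1$, $\alpha p=1$, $p>1$ \emph{exceptional}. We say that $v$ is \emph{admissible} if $u\in\ell^r$, that is,
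\begin{equation}\label{test}
\sum_{n=1}^\infty n^{\alpha p-2}(\log n)^{d-1}\Big(\frac{v(n)}{n^\alpha}\Big)^r<\infty,
\end{equation}
and if in the exceptional case, in addition,
\begin{equation}\label{test2}
z*u\in\ell^r\quad\text{for every }z\in\ell^p .
\end{equation}
Our main result says that admissibility is exactly what the Baum--Katz theorem requires.

\begin{theorem}\label{thm.main}
Let $d\ge1$, $r>1$, and let $v$ be a growth function.
\begin{description}
\item[(i)] If $v$ is admissible, then \eqref{BK} holds for every field that satisfies $(C_{r,v})$ with an envelope obeying \eqref{mom}.
\item[(ii)] If $v$ is not admissible, there are a symmetric $X$ obeying \eqref{mom} and a field of copies of $X$, satisfying $(C_{r,v})$ with envelope $X$, for which \eqref{BK0}, and hence \eqref{BK}, fails.
\item[(iii)] Let $v$ be admissible, and let a field of copies of $X$ satisfy $(C_{r,v})$ with envelope $X$. If \eqref{BK} holds with $M_{\bn}$ replaced by $\max_{\bk\le\bn}|S_{\bk}-|\bk|\mu|$ for some real $\mu$, then \eqref{mom} holds and $\E X=\mu$.
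\end{description}
\end{theorem}

\begin{remark}\label{rem.test}
Condition \eqref{test} is what Markov's inequality needs in order to give \eqref{BK0} for bounded centered summands. So outside the exceptional case, neither the maximum nor the unbounded summands cost anything. For $d=p=\alpha=1$ and $r=2$ it reads $\sum v(n)^2/n^3<\infty$, the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL} and Lyons \cite{Ly} for the strong law with bounded summands.

In the exceptional case put $\kappa=1+1/r-1/p$. If $u$ is nonincreasing, then $v$ is admissible if and only if $u_j=O(j^{-\kappa})$. To see this, note that either condition forces $r>p$. Convolution with $(j+1)^{-\kappa}$ maps $\ell^p$ into $\ell^r$ for $1<p<r<\infty$ \cite[Theorem 381]{HLP}. Conversely, \eqref{test2} and the closed graph theorem give $\|z*u\|_{\ell^r}\le C\|z\|_{\ell^p}$, and $z=\1_{[0,2j]}$ gives $j^{1+1/r}u_j\le Cj^{1/p}$.

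Thus a growth function of order $x^\gamma(\log x)^{-b}$ at infinity is admissible if $\gamma<\beta$, and is not if $\gamma>\beta$. For $\gamma=\beta$ the condition is $b\ge\kappa$ in the exceptional case, and $b>d/r$ otherwise.
\end{remark}

The next theorem extends Theorem \ref{thm.T} to all dimensions and shows that its range of $q$ cannot be enlarged, even by adding the endpoint. A field is \emph{$k$-wise independent} if any $k$ of its members are independent.

\begin{theorem}\label{thm.q}
Let $d\ge1$ and $q\ge1$.
\begin{description}
\item[(i)] Let $q>q_*$ and let $X$ satisfy \eqref{mom}. Then \eqref{BK} holds under $(H_{2q})$ if $\P(|X_{\bi}|>t)\le G(t)$ for all $\bi,t$. It holds under $(R_{2q})$ if merely $\sum_{\bi\le\bn}\P(|X_{\bi}|>t)\le|\bn|G(t)$ for all $\bn,t$.
\item[(ii)] Let $q\le q_*$. There is a $(2\lfloor q\rfloor+1)$-wise independent field of symmetric $\pm1$-valued random variables that satisfies $(R_{2q})$ and for which \eqref{BK0} fails.
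\end{description}
\end{theorem}

Under $(R_{2q})$ alone, \eqref{BK0} does not imply \eqref{mom}. For example, take $d=\alpha=1$, $p=2$, and $X_{2i}=-X_{2i-1}$, where the $X_{2i-1}$ are independent copies of a symmetric $X\in L_1\setminus L_2$. Under $k$-wise independence, however, we recover the whole classical equivalence.

\begin{theorem}\label{thm.k}
Let $d\ge1$ and $k\ge2$. If $\lfloor k/2\rfloor>q_*$, the following are equivalent for every field of $k$-wise independent copies of a random variable $X$:
\begin{description}
\item[(a)] \eqref{mom} holds and $\E X=0$;
\item[(b)] \eqref{BK0} holds with $\max_{\bk\le\bn}|S_{\bk}|$ in place of $|S_{\bn}|$;
\item[(c)] \eqref{BK0} holds.
\end{description}
If $\lfloor k/2\rfloor\le q_*$, then {\rm(a)} does not imply {\rm(c)}, even for bounded $X$.
\end{theorem}

In particular, Spitzer's equivalence ($p=\alpha=1$) holds under pairwise independence, and the Hsu--Robbins theorem fails under triplewise independence.

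The maximal inequality of \cite[Theorem 2.1]{T24} concerns truncated variables and contains sums over all scales. Our last main result shows that the classical maximal inequalities themselves follow from \eqref{ros}.

\begin{theorem}\label{thm.max}
Let $(H_{2q})$ or $(R_{2q})$ hold, and let $\Sigma$ be the corresponding $\Sigma_I$ for $I=\{\bi:\bi\le\bn\}$. Let $1\le s\le2q$, $(s,q)\ne(2,1)$, and $X_{\bi}\in L_s$. Then, with $C$ depending only on $d,q,s,K$,
\[
\E M_{\bn}^s\le
\begin{cases}
C\,\Sigma\big[\E|X_{\bi}|^s\big] & \text{if } s\le2,\\[2pt]
C\big(\Sigma\big[\E|X_{\bi}|^s\big]+\Sigma\big[\E X_{\bi}^2\big]^{s/2}\big) & \text{if } s>2 .
\end{cases}
\]
\end{theorem}

\begin{remark}
The inequality is false in the excluded case: Narayanan \cite[Theorem 1]{Nar} constructed triplewise independent signs with $\E M_n\ge c\sqrt n\log n$. For $d=1$, he also proved the case $s=2$ under quadruplewise independence, and higher moment bounds for $k$-wise independent variables with bounded moments. For pairwise independent variables and $s<2$, the inequality without the maximum is due to Chen, Bai and Sung \cite{CBS}. A direct application of M\'oricz's method \cite{Mor} to \eqref{ros} loses a power of $\log|\bn|$.
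\end{remark}

Section \ref{sec.max} contains the maximal inequalities. Theorem \ref{thm.main} is proved in Section \ref{sec.main}, and Theorems \ref{thm.q} and \ref{thm.k} in Section \ref{sec.k}. Section \ref{sec.cor} gives applications. An elementary summation lemma is left to the Appendix.

\section{Maximal inequalities for multiple sums of dependent random variables}\label{sec.max}

We use the dyadic decomposition of Rademacher and Menshov, with each axis bisected according to given weights. To make exact bisection possible, we spread each summand over a unit cube.

Fix $\bn$. For an array $a=(a_{\bi})_{\bi\le\bn}$ and a Borel set $A\subset(\mathbf0,\bn]=\prod_l(0,n_l]$, put $a(A)=\int_Aa_{\lceil\mathbf x\rceil}\,d\mathbf x$, where the ceiling is taken coordinatewise. Then $a((\mathbf0,\bk])=\sum_{\bi\le\bk}a_{\bi}$. A \emph{box} is a product of real intervals $(s_l,t_l]\subset(0,n_l]$.

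\begin{lemma}\label{lem.chain}
Let $m>0$, $w_{\bi}\ge0$ and $\sum_{\bi\le\bn}w_{\bi}\le m$. There are finite families $\mathcal B_j$, $j\ge0$, of boxes $B$ with $w(B)\le2^{-j}m$ that have the following properties.
\begin{description}
\item[(a)] For each $\bk\le\bn$ there are sets $\emptyset=A_0\subset A_1\subset\dots\subset A=(\mathbf0,\bk]$ such that $A_j\setminus A_{j-1}$ is a disjoint union of at most $j^d$ members of $\mathcal B_j$, and $A\setminus A_j$ is covered by at most $d$ members of $\mathcal B_j$.
\item[(b)] Let $r>1$, and let $\phi\ge0$ satisfy $\phi(0)=0$, with $\phi(x)/x^{1/r}$ nondecreasing and $\phi(x)/x$ nonincreasing. If a random array $Z$ satisfies $\|\sum_{\bi\in R}Z_{\bi}\|_r\le\phi(\sum_{\bi\in R}w_{\bi})$ for all rectangles $R\subset\{\bi\le\bn\}$, then
\[
\Big\|\max_{B\in\mathcal B_j}|Z(B)|\Big\|_r\le2(j+1)^d\,2^{j/r}\phi(2^{-j}m).
\]
\end{description}
\end{lemma}

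\begin{proof}
The measure $w$ has a density. By repeated bisection we can therefore partition $(0,n_l]$ into a family $\mathcal P_{l,j}$ of $2^j$ intervals, open on the left and closed on the right, such that the slab $\{\mathbf x:x_l\in J\}$ has $w$-measure at most $2^{-j}m$ for each $J\in\mathcal P_{l,j}$. Let $\mathcal B_j$ consist of the boxes $\prod_lJ_l$ with $J_l\in\mathcal P_{l,h_l}$, $h_l\ge0$ and $\max_lh_l=j$. Each has measure at most $2^{-j}m$. Also, $\mathcal B_j$ is a union of at most $(j+1)^d$ partitions of $(\mathbf0,\bn]$.

(a) Let $x_{l,j}$ be the left endpoint of the member of $\mathcal P_{l,j}$ containing $k_l$. Then $x_{l,0}=0$, and $(x_{l,j-1},x_{l,j}]$ is empty or belongs to $\mathcal P_{l,j}$. Put $A_j=\prod_l(0,x_{l,j}]$. The set $A_j\setminus A_{j-1}$ is the disjoint union of the boxes $\prod_l(x_{l,h_l-1},x_{l,h_l}]$ with $h_l\ge1$ and $\max_lh_l=j$. A point of $A\setminus A_j$ has its $l$th coordinate in $(x_{l,j},k_l]$ for some $l$, so it lies in one of $d$ slabs belonging to $\mathcal B_j$.

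(b) For a box $B$ and $\mathbf y\in[0,1)^d$, the set $B_{\mathbf y}=\{\bi:\bi-\mathbf y\in B\}$ is a rectangle or is empty. For every array $a$ we have $a(B)=\int_{[0,1)^d}\sum_{\bi\in B_{\mathbf y}}a_{\bi}\,d\mathbf y$. Since $\phi(y)\le(1+y/x)\phi(x)$ for $x>0$, Minkowski's inequality gives $\|Z(B)\|_r\le2\phi(w(B))$. Hence
\[
\sum_{B\in\mathcal B_j}\E|Z(B)|^r\le2^r\,\frac{\phi(2^{-j}m)^r}{2^{-j}m}\sum_{B\in\mathcal B_j}w(B)\le2^r(j+1)^d\,2^j\phi(2^{-j}m)^r.\qedhere
\]
\end{proof}

If $Y$ is a nonnegative integrable array, then $|\overline Y(F)|\le\max(Y(F),\E Y(F))$ for every Borel set $F$. So the covering in (a) gives
\begin{equation}\label{cover}
|\overline Y(A\setminus A_j)|\le d\max_{B\in\mathcal B_j}|\overline Y(B)|+d\max_{B\in\mathcal B_j}\E Y(B).
\end{equation}

\begin{proposition}\label{prop.count}
Assume $(C_{r,v})$, and let $M_{\bn}^\pm(t)$ be the quantity $M_{\bn}$ formed from the field $\1(\pm X_{\bi}>t)$. If $m\ge|\bn|G(t)$, then
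\[
\|M^\pm_{\bn}(t)\|_r\le Cm^{1/r}+C\sum_{j\ge0:\,2^j\le m}(j+1)^{2d}\,2^{j/r}v(2^{-j}m).
\]
\end{proposition}

\begin{proof}
We may assume $m>0$. Put $Y_{\bi}=\1(\pm X_{\bi}>t)$ and $w_{\bi}=g_{\bi}(t)$. Let $L=\lfloor\log_2m\rfloor$ if $m\ge1$, and $L=0$ otherwise. By Lemma \ref{lem.chain}(a) and \eqref{cover},
\[
M_{\bn}^\pm(t)\le\sum_{j=1}^Lj^d\max_{B\in\mathcal B_j}|\overline Y(B)|+d\max_{B\in\mathcal B_L}|\overline Y(B)|+d\,2^{-L}m .
\]
As $2^{-L}m<2$, we have $2^{-L}m\le2v(2^{-L}m)$. Now apply Lemma \ref{lem.chain}(b) with $\phi=Kv$.
\end{proof}

The identity \eqref{tele} in the next proof is Rio's telescoping sum \cite{Rio}, taken along the sets $A_j$. Chaining with a varying truncation level is also familiar from empirical process theory \cite{Oss}.

\begin{proof}[Proof of Theorem \ref{thm.max}]
Put $r=2q$ and $\sigma=\min(s,2)$, so that $\sigma<r$. The fields $X_{\bi}^+$ and $X_{\bi}^-$ inherit \eqref{ros}, so we may assume $X_{\bi}\ge0$. By homogeneity we may assume $\Sigma[\E X_{\bi}^\sigma]=1$. It then suffices to prove
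\begin{equation}\label{goal}
\E M_{\bn}^s\le C\big(1+\Sigma[\E X_{\bi}^s]\big).
\end{equation}
Let $w_{\bi}=1/|\bn|$ under $(H_{2q})$ and $w_{\bi}=\E X_{\bi}^\sigma$ under $(R_{2q})$. In both cases $\E X_{\bi}^\sigma\le w_{\bi}$, $\Sigma_R[w_{\bi}]=\sum_{\bi\in R}w_{\bi}$, and the total weight is $1$. We use Lemma \ref{lem.chain} with $m=1$.

\smallskip\noindent\textbf{Step 1:} The bounded part.
Put $\tau_j=2^{-j/2}$, $Y^j_{\bi}=\min(X_{\bi},\tau_j)$ and $Z^j=Y^{j-1}-Y^j$. Sum the consecutive differences of $\overline{Y^j}(A\setminus A_j)$, which tends to $0$ as $j\to\infty$. This gives
\begin{equation}\label{tele}
\overline{Y^0}(A)=\sum_{j\ge1}\Big(\overline{Y^{j-1}}(A_j\setminus A_{j-1})+\overline{Z^j}(A\setminus A_j)\Big).
\end{equation}
Both $Y_{\bi}^{j-1}$ and $Z_{\bi}^j$ are nonnegative nondecreasing functions of $X_{\bi}$, bounded by $\min(X_{\bi},\tau_{j-1})$. By \eqref{ros}, Lemma \ref{lem.chain}(b) applies to their centered versions with
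\[
\phi_j(x)=K^{1/r}\big(\tau_{j-1}^{1-\sigma/r}x^{1/r}+\tau_{j-1}^{1-\sigma/2}x^{1/2}\big).
\]
Since $\sigma\le2\le r$ and $\sigma<r$, we have $2^{j/r}\phi_j(2^{-j})\le C2^{-\eta j}$ for some $\eta>0$. Moreover $\E Z_{\bi}^j\le\tau_j^{1-\sigma}w_{\bi}$, so $\E Z^j(B)\le2^{-j/2}$ for $B\in\mathcal B_j$. From \eqref{tele}, \eqref{cover} and Lemma \ref{lem.chain},
\[
\Big\|\max_{\bk\le\bn}\Big|\sum_{\bi\le\bk}\overline{Y_{\bi}^0}\Big|\Big\|_r\le C\sum_{j\ge1}\big((j+1)^{2d}2^{-\eta j}+2^{-j/2}\big)\le C .
\]

\noindent\textbf{Step 2:} The unbounded part.
Put $U_{\bi}=(X_{\bi}-1)^+=X_{\bi}-Y^0_{\bi}$ and $V_{\bi}=U_{\bi}^{s/r}$. Since $2s/r\le\sigma$, each of $U_{\bi}$, $V_{\bi}$ and $V_{\bi}^2$ is at most $X_{\bi}^\sigma$. The centered partial sums of $U$ are therefore bounded in absolute value by $1+\sum_{\bi\le\bn}U_{\bi}$. Using $s/r\le1$ and then \eqref{ros} for $V$, we get
\[
\E\Big(\sum_{\bi\le\bn}U_{\bi}\Big)^s\le\E\Big(\sum_{\bi\le\bn}V_{\bi}\Big)^r\le C+C\,\E\Big|\sum_{\bi\le\bn}\overline{V_{\bi}}\Big|^r\le C\big(1+\Sigma[\E X_{\bi}^s]\big).
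\]
The two steps prove \eqref{goal}.
\end{proof}

\section{The proof of the Baum--Katz theorem under Condition $(C_{r,v})$}\label{sec.main}

A \emph{dyadic block} is a set $D=\{\bn:2^{N_l}\le n_l<2^{N_l+1},\ 1\le l\le d\}$ with integers $N_l\ge0$. These blocks partition $\N^d$. There are $\binom{N+d-1}{d-1}\asymp(N+1)^{d-1}$ blocks of cardinality $2^N$, and $|D|\le|\bn|<2^d|D|$ on $D$.

\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
Since $v(x)\ge x^{1/r}$, condition \eqref{test} forces $\beta>1/r$. As
\[
\beta-\frac1r=\alpha\Big(1-\frac pr\Big),\qquad \beta-\frac1p=(\alpha p-1)\Big(\frac1p-\frac1r\Big),
\]
we have $r>p$ and $\beta\ge1/p$. Fix $\eps>0$ and put $P_N=\max_{|\bn|\le2^N}\P(M_{\bn}>\eps2^{\alpha N})$. At most $C(N+1)^{d-1}2^N$ points satisfy $|\bn|\le2^N$. So it is enough to show
\begin{equation}\label{dyadic}
\sum_{N\ge0}(N+1)^{d-1}2^{(\alpha p-1)N}P_N<\infty .
\end{equation}

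\noindent\textbf{Step 1:} Reduction to a numerical sequence.
Let $|\bn|\le2^N$ and $b=2^{\alpha N}$. Write $X_{\bi}=\int_0^\infty(\1(X_{\bi}>t)-\1(-X_{\bi}>t))\,dt$. The event $\{\max_{\bi\le\bn}|X_{\bi}|>b\}$ has probability at most $2^NG(b)$, and outside it
\[
M_{\bn}\le\int_0^b\big(M_{\bn}^+(t)+M_{\bn}^-(t)\big)\,dt+2^N\int_b^\infty G(t)\,dt .
\]
Since $2^N\le b^p$, the last term is at most $b\,\E(|X|^p\1(|X|>b))=o(b)$. Put
\[
J_N=\int_0^\infty v(2^NG(t))\,\1(2^NG(t)\ge1)\,dt .
\]
Apply the inequalities of Markov and Minkowski, and Proposition \ref{prop.count} with $m=2^NG(t)$. For large $N$ this gives
\begin{equation}\label{PN}
P_N\le2^NG(b)+C\,2^Nb^{-r}\Big(\int_0^bG(t)^{1/r}dt\Big)^r+Cb^{-r}\Big(\sum_{j=0}^N(j+1)^{2d}2^{j/r}J_{N-j}\Big)^r .
\end{equation}
Fix $s\in(p,r)$. By H\"older's inequality,
\[
\Big(\int_0^bG(t)^{1/r}dt\Big)^r\le\Big(\int_0^bt^{-\frac{s-1}{r-1}}dt\Big)^{r-1}\int_0^bt^{s-1}G(t)\,dt=Cb^r\Psi_s(b).
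\]
So the first two terms in \eqref{PN} are at most $C2^N\Psi_s(2^{\alpha N})$. Their contribution to \eqref{dyadic} is finite by Lemma \ref{lem.sum}.

Put $a=(d-1)/r$ and $y_N=(N+1)^a2^{-\beta N}J_N$. Since $N+1\le(j+1)(N-j+1)$, the third term contributes at most
\[
C\sum_{N\ge0}\Big(\sum_{j=0}^N(j+1)^{3d}\,2^{-(\beta-1/r)j}\,y_{N-j}\Big)^r\le C\|y\|_{\ell^r}^r .
\]

\noindent\textbf{Step 2:} Proof that $y\in\ell^r$.
For $k\ge0$ let $\lambda_k$ be the length of $\{t>0:2^{-k-1}<G(t)\le2^{-k}\}$, and set
\[
z_k=(k+1)^{(d-1)/p}\,2^{-k/p}\lambda_k,\qquad e_k=(k+1)^{-(d-1)/p}\,2^{-(\beta-1/p)k}.
\]
The nonincreasing quantile function of $|X|$ is at least $\lambda_k$ on $(2^{-k-2},2^{-k-1}]$. Hence \eqref{mom} gives $\sum_k2^{-k}\lambda_k^p(\log\lambda_k)^{d-1}<\infty$. The indices with $\lambda_k\le2^{k/(2p)}$ contribute a finite amount to $\sum_k z_k^p$, and for the others $k+1\le C\log\lambda_k$. Thus $z\in\ell^p$.

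Since $J_N\le\sum_{k=0}^N\lambda_kv(2^{N-k})$ and $2^{-\beta k}\lambda_k=e_kz_k$, we have
\begin{equation}\label{conv}
y_N\le\sum_{j+k=N}\Big(\frac{N+1}{j+1}\Big)^ae_kz_ku_j .
\end{equation}
In the exceptional case $a=0$ and $e_k=1$. Then $y\le z*u$, which is in $\ell^r$ by \eqref{test2}.

In every other case $e\in\ell^{p'}$. Indeed, $e$ decays geometrically if $\alpha p>1$, and it is bounded if $p=1$. In the remaining case $\alpha p=1$ and $1<p<2\le d$, so $(d-1)p'/p>1$. The sequence $(k+1)^ae_k$ is nonincreasing. So the factor $((N+1)/(j+1))^ae_k$ in \eqref{conv} is at most $2^ae_k$ if $k\le j$, and at most $2^ae_j$ if $k>j$. Therefore
\[
y\le2^a\big((ez)*u+z*(eu)\big).
\]
By H\"older's inequality, $ez\in\ell^1$ and $eu\in\ell^h$, where $1/h=1/p'+1/r<1$. Since $1/p+1/h=1+1/r$, Young's convolution inequality puts both terms in $\ell^r$.
\end{proof}

Part (ii) needs two lemmas. For a dyadic block $D$ write $S_D=\sum_{\bi\in D}X_{\bi}$.

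\begin{lemma}\label{lem.blocks}
Suppose that the vectors $(X_{\bi})_{\bi\in D}$, indexed by the dyadic blocks, are independent and symmetric, and that
\begin{equation}\label{div}
\sum_D|D|^{\alpha p-1}\,\P(|S_D|>|D|^\alpha/8)=\infty .
\end{equation}
Then \eqref{BK0} fails. If $\alpha p=1$, then also $\limsup_{|\bn|\to\infty}|S_{\bn}|/|\bn|^\alpha>0$ a.s.
\end{lemma}

\begin{proof}
Let $D'$ be the block obtained from $D$ by increasing every $N_l$ by one. For $\bn\in D'$ we have $|D|\le|\bn|\le4^d|D|$, and $S_{\bn}-S_D$ is symmetric and independent of $S_D$. Hence
\[
\P(|S_{\bn}|>4^{-d}|\bn|^\alpha/8)\ge\tfrac12\P(|S_D|>|D|^\alpha/8).
\]
Multiply by $|\bn|^{\alpha p-2}$ and sum over $\bn\in D'$ and over $D$ to get the first claim. If $\alpha p=1$, the Borel--Cantelli lemma gives $|S_D|>|D|^\alpha/8$ infinitely often, a.s. Since $S_D$ is a signed sum of at most $2^d$ terms $S_{\bk}$ with $|\bk|\le2^d|D|$, the second claim follows.
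\end{proof}

\begin{lemma}\label{lem.constr}
Let $Q:(0,1]\to[0,\infty)$ be nonincreasing with $\int_0^1Q^{1/\alpha}<\infty$, and let $\mathcal D$ be a set of dyadic blocks. Suppose that for $D\in\mathcal D$ there are $\pi_D\in[0,1]$ and measurable $\delta_D:(0,1]\to[0,1]$ such that
\begin{gather}
\pi_D^{1/r}|D|\int_0^g\delta_D\le Cv(|D|g)\quad\text{for }0<g\le1,\label{c1}\\
|D|\int_0^1Q\delta_D\ge\frac{|D|^\alpha}4,\qquad\sum_{D\in\mathcal D}|D|^{\alpha p-1}\pi_D=\infty.\label{c2}
\end{gather}
Let $X$ be symmetric with $|X|$ distributed as $Q(U)$, where $U$ is uniform on $(0,1)$. Then some field of copies of $X$ satisfies $(C_{r,v})$ with envelope $X$ and the hypotheses of Lemma \ref{lem.blocks}.
\end{lemma}

\begin{proof}
Put $\pi_D=0$ and $\delta_D=0$ for $D\notin\mathcal D$. Take independent variables $U_{\bi}$ and $\xi_D$, where $U_{\bi}$ is uniform on $(0,1)$, $\P(\xi_D=1)=\P(\xi_D=-1)=\pi_D/2$, and $\xi_D=0$ otherwise. Given all of these, let $\eta_{\bi}$ be independent signs with means $\xi_D\delta_D(U_{\bi})$ for $\bi\in D$. Set $X_{\bi}=\eta_{\bi}Q(U_{\bi})$. The blocks are independent and symmetric, and each $X_{\bi}$ has the law of $X$.

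Fix $t>0$ and a rectangle $R$, and put $g=G(t)$ and $m=|R|g$. Given $\xi=(\xi_D)$, the $X_{\bi}$ are independent, and
\[
\P(\pm X_{\bi}>t\mid\xi)=\frac g2\pm\frac{\xi_D}2\int_0^g\delta_D\le g,\qquad \bi\in D.
\]
Let $V=\sum_{\bi\in R}\1(\pm X_{\bi}>t)$. Apply conditionally Rosenthal's inequality if $r\ge2$, and the von Bahr--Esseen inequality if $r<2$. They bound $\|V-\E(V\mid\xi)\|_r$ by $C(m^{1/r}+m^{1/2})$ and $Cm^{1/r}$ respectively, hence by $Cv(m)$. By \eqref{c1} and the two monotonicity properties of $v$,
\[
\|\E(V\mid\xi)-\E V\|_r\le C\sum_D\frac{|R\cap D|}{|D|}v(|D|g)\le C\sum_Dv(|R\cap D|g)\le Cv(m)\sum_D\Big(\frac{|R\cap D|}{|R|}\Big)^{1/r}.
\]
The last sum factors over the coordinates. An interval meets at most two one-dimensional blocks without containing them, and the blocks it contains have lengths that are distinct powers of two. So each factor is at most $2+(1-2^{-1/r})^{-1}$. This proves \eqref{count} with $g_{\bi}=G$.

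Given $\xi_D=\pm1$, the sum $S_D$ has mean $\pm|D|\int Q\delta_D$. Split its terms according to whether $Q(U_{\bi})\le T$. Use the variance for the bounded part and the von Bahr--Esseen inequality for the rest. This bounds the conditional $L_{1/\alpha}$ norm of the centered sum by
\[
T|D|^{1/2}+C|D|^\alpha\Big(\int_0^1Q^{1/\alpha}\1(Q>T)\Big)^\alpha .
\]
As $T$ is arbitrary and $\alpha>1/2$, this norm is $o(|D|^\alpha)$. By \eqref{c2}, $\P(|S_D|>|D|^\alpha/8)\ge\pi_D/2$ for all but finitely many $D$, and \eqref{div} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(ii)]
By the two lemmas, it suffices to find $Q$, $\pi_D$, $\delta_D$ satisfying \eqref{c1} and \eqref{c2} such that $Q(U)$ obeys \eqref{mom}.

\smallskip\noindent\textit{Case 1: $u\notin\ell^r$.}
Use all blocks, with $Q=1$, $\delta_D=|D|^{\alpha-1}$ and $\pi_D=\min(1,v(|D|)^r|D|^{-\alpha r})$. The left side of \eqref{c1} is at most $gv(|D|)\le v(|D|g)$. The first part of \eqref{c2} is clear. The series in \eqref{c2} is at least a positive multiple of $\sum_N\min(1,u_N^r)=\infty$.

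\smallskip\noindent\textit{Case 2: the exceptional case, with $u\in\ell^r$ but \eqref{test2} false.}
Here $r>p>1$, the sequence $u_j=2^{-j/p}v(2^j)$ is bounded, and there is a nonnegative $z\in\ell^p$ with $y=z*u\notin\ell^r$. Put $I_k=(2^{-k-1},2^{-k}]$ and
\[
Q=\sum_{i=0}^k2^{i/p}z_i\quad\text{on }I_k,\qquad k\ge0 .
\]
Then $Q$ is nonincreasing, and $\int_0^1Q^p=\frac12\sum_k(\sum_{i\le k}2^{-(k-i)/p}z_i)^p<\infty$ by Young's inequality.

For $N$ with $y_N>0$, let $\mathcal J_N=\{0\le j\le N:2^{-j/p'}u_j\le y_N\}$. Call $N$ \emph{good} if $\sum_{j\in\mathcal J_N}u_jz_{N-j}\ge y_N/2$, and \emph{bad} otherwise. Put $\theta=r/p-1>0$. If $N$ is bad, then
\[
\frac{y_N}2\le\sum_{j=0}^Nu_jz_{N-j}\Big(\frac{2^{-j/p'}u_j}{y_N}\Big)^\theta,
\qquad\text{so}\qquad y_N^{r/p}\le C\sum_{j=0}^N2^{-\theta j/p'}z_{N-j}.
\]
The last expression is in $\ell^p$. Thus $\sum_{N\text{ bad}}y_N^r<\infty$, and so $\sum_{N\text{ good}}y_N^r=\infty$.

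Let $\mathcal D$ consist of the blocks $D$ of length $2^N$ with $N$ good. Put $\pi_D=\min(1,y_N^r)$ and
\[
\delta_D=\sum_{j\in\mathcal J_N}\frac{2^{-j/p'}u_j}{y_N}\,\1_{I_{N-j}} .
\]
Then $0\le\delta_D\le1$ and $\sum_D\pi_D=\infty$. For $j\in\mathcal J_N$ we have $2^N\int_{I_{N-j}}\delta_D=v(2^j)/(2y_N)$. Therefore
\[
2^N\int_0^1Q\delta_D\ge\sum_{j\in\mathcal J_N}2^{(N-j)/p}z_{N-j}\,\frac{2^{j/p}u_j}{2y_N}\ge\frac{2^{N/p}}4,
\]
which gives \eqref{c2}. The interval $I_{N-j}$ meets $(0,g)$ only if $2^j<2^{N+1}g$. Hence
\[
\pi_D^{1/r}\,2^N\int_0^g\delta_D\le\sum_{j\ge0:\,2^j<2^{N+1}g}v(2^j)\le Cv(2^{N+1}g)\le Cv(2^Ng),
\]
where the middle inequality holds because $v(x)/x^{1/r}$ is nondecreasing. This is \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(iii)]
Let $V$ count the $\bi\le\bn$ with $|X_{\bi}|>|\bn|^\alpha$, and put $m=\E V=|\bn|G(|\bn|^\alpha)$. By \eqref{count}, $\|V\|_r\le m+2Kv(m)\le C\max(m,m^{1/r})$. H\"older's inequality $m\le\|V\|_r\P(V\ge1)^{1/r'}$ then gives $\min(1,m)\le C\P(V\ge1)$. Since $|X_{\bi}-\mu|\le2^d\max_{\bk\le\bn}|S_{\bk}-|\bk|\mu|$ for $\bi\le\bn$, we obtain
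\[
\sum_{\bn}|\bn|^{\alpha p-2}\min\big(1,|\bn|G(|\bn|^\alpha)\big)<\infty .
\]
The terms with $\bn=(j,1,\dots,1)$ and $n/2\le j\le n$ add up to at least $\frac14\min(1,nG(n^\alpha))$. So $nG(n^\alpha)\to0$, the minimum can be removed, and Lemma \ref{lem.sum} gives \eqref{mom}. By part (i), \eqref{BK} holds.

Suppose that $\eps=|\E X-\mu|/3>0$. Since $\alpha\le1$, at least one of $|S_{\bn}-|\bn|\mu|$ and $|S_{\bn}-|\bn|\E X|$ always exceeds $\eps|\bn|^\alpha$. This gives $\sum_{\bn}|\bn|^{\alpha p-2}<\infty$, which is false.
\end{proof}

\section{The proof of the theorems on Rosenthal's inequality and $k$-wise independence}\label{sec.k}

The moment bound for the tail of a sum of $k$-wise independent signs is known to be essentially sharp \cite{BGP,BS}. We give a direct construction, because we also need a Rosenthal inequality of real order.

\begin{proof}[Proof of Theorem \ref{thm.q}]
(i) Let $r=2q$ and $v(x)=\max(x^{1/r},x^{1/2})$. Apply \eqref{ros} to the functions $\1(x>t)$ and $-\1(x<-t)$. This gives $(C_{r,v})$, with $g_{\bi}=G$ in the first case and $g_{\bi}(t)=\P(|X_{\bi}|>t)$ in the second. The inequality $q>q_*$ is equivalent to $\beta>1/2$, and it implies $r>p$. So $u$ decays geometrically, $v$ is admissible, and Theorem \ref{thm.main}(i) applies.

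(ii) We first define a law $\nu$ on $\{-1,1\}^n$ for large $n$. Let $\nu_b$ be the law of independent signs with mean $b$. For a constant $c\in(0,1/2]$ to be chosen, put
\[
\ell=\lfloor q\rfloor,\quad\delta=n^{\alpha-1},\quad\widetilde\nu=\tfrac12(\nu_\delta+\nu_{-\delta}),\quad\pi=c(n\delta^2)^{-q},\quad W=\frac{x_1+\dots+x_n}{\sqrt n}.
\]
We seek $h=\1(|W|\le1)\sum_{i=0}^\ell a_iW^{2i}$ such that
\begin{equation}\label{match}
\int W^{2j}h\,d\nu_0=\pi\int W^{2j}\,d(\widetilde\nu-\nu_0),\qquad0\le j\le\ell .
\end{equation}
Under $\nu_{\pm\delta}$, the variable $W$ has mean $\pm\sqrt n\,\delta$ and centered moments bounded in $n$. Since $n\delta^2\ge1$, the right sides of \eqref{match} are at most $C(q)c$ in absolute value. By the central limit theorem, the matrix of this linear system converges to the Gram matrix of $1,x^2,\dots,x^{2\ell}$ for the Gaussian measure restricted to $[-1,1]$, which is invertible. So we can fix $c$ and $n_0\ge2\ell+1$, depending only on $q$, such that \eqref{match} has a solution with $|h|\le1/2$ for all $n\ge n_0$. Define
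\[
\nu=(1-\pi-h)\nu_0+\pi\widetilde\nu,\qquad\text{so that}\qquad\pi\widetilde\nu\le\nu\le\tfrac32\nu_0+\pi\widetilde\nu .
\]

This is an exchangeable symmetric probability measure. By \eqref{match} and symmetry, $W$ has the same moments up to order $2\ell+1$ under $\nu$ as under $\nu_0$. On $\{-1,1\}^n$ the elementary symmetric polynomials satisfy $\sigma_1\sigma_j=(j+1)\sigma_{j+1}+(n-j+1)\sigma_{j-1}$, so $\sigma_j$ is a polynomial of degree at most $j$ in $W$. Hence $\int\sigma_j\,d\nu=0$ for $1\le j\le2\ell+1$. By exchangeability, every product of $j$ distinct coordinates has mean zero for such $j$. The coordinates are thus $(2\ell+1)$-wise independent symmetric signs.

For real $b_i$, the upper bound on $\nu$ and the Marcinkiewicz--Zygmund inequality under $\nu_0$ and $\nu_{\pm\delta}$ give
\begin{equation}\label{khin}
\Big\|\sum b_ix_i\Big\|_{L_{2q}(\nu)}\le C\Big(\sum b_i^2\Big)^{1/2}+\pi^{1/(2q)}\delta\sum|b_i|\le C\Big(\sum b_i^2\Big)^{1/2}.
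\end{equation}
The lower bound on $\nu$ and Chebyshev's inequality give $\nu(|\sum x_i|>n^\alpha/2)\ge\pi/2$ for large $n$.

Now fill the dyadic blocks independently, using $\nu$ when $n=|D|\ge n_0$ and $\nu_0$ otherwise. The field is $(2\ell+1)$-wise independent. Independent centered variables $Y_D$ satisfy $\|\sum Y_D\|_{2q}^2\le C\sum\|Y_D\|_{2q}^2$, by the Marcinkiewicz--Zygmund and Minkowski inequalities. So the final bound in \eqref{khin} extends to every finite index set. This proves $(R_{2q})$, because $f(X_{\bi})-\E f(X_{\bi})=bX_{\bi}$ with $b^2\le\E f^2(X_{\bi})$. Finally, $\sum_D|D|^{\alpha p-1-(2\alpha-1)q}=\infty$ since $q\le q_*$. Thus \eqref{div} holds and Lemma \ref{lem.blocks} applies.
\end{proof}

The classical proof of (c)$\Rightarrow$(a) uses L\'evy's inequality, which we do not have here. The next lemma replaces it. It shows that a single large summand cannot always be cancelled by the small ones, because they are almost uncorrelated with its sign.

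\begin{lemma}\label{lem.levy}
For $r\ge2$ and $\theta>0$ there is $c=c(r,\theta)>0$ with the following property. Let $X_1,\dots,X_n$ be pairwise independent copies of $X$, let $t>0$, and put $S=\sum X_i$ and $T=\sum X_i\1(|X_i|\le t)$. If $n\Psi_2(t)\le c$, then
\[
nG(t)\le\theta\,\E|\overline T/t|^r+c^{-1}\P(|S|>t/8).
\]
\end{lemma}

\begin{proof}
Take $c\le1/256$. Put $\lambda=nG(t)\le c$ and $\rho=\P(|S|>t/8)$. We may assume $\rho<1/2$. Let
\[
V=\sum\1(|X_i|>t),\qquad W=\sum\operatorname{sgn}(X_i)\1(|X_i|>t).
\]
We have $\P(V\ge1)\le1/256$ and $\P(|\overline T|>t/8)\le64n\Psi_2(t)\le1/4$. So with positive probability $S=T$, $|S|\le t/8$ and $|\overline T|\le t/8$ all hold. It follows that $|\E T|\le t/4$. By pairwise independence, $\E V(V-1)\le\lambda^2$ and
\[
|\E(\overline TW)|=n\,\big|\E\big(X\1(|X|\le t)\big)\big|\,\big|\E\big(\operatorname{sgn}(X)\1(|X|>t)\big)\big|\le\lambda t\,\Psi_2(t)^{1/2}\le\lambda t/16 .
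\]
Let $F=\{V=1,\ |S|\le t/8\}$ and $\Delta=\rho+2\lambda^2$. Since $\1(V=1)\ge V-V(V-1)$, we have $\P(F)\ge\lambda-\lambda^2-\rho$. Therefore
\[
\E(|W|^{r'}\1_{F^c})\le\E V^2-\P(F)\le\Delta .
\]
On $F$ we have $(S-T)W>t$, so $\overline TW\le t/8-t+t/4\le-t/2$. Hence, by H\"older's inequality,
\[
\frac{\lambda-\Delta}2\le-\frac{\E(\overline TW\1_F)}t\le\frac\lambda{16}+\|\overline T/t\|_r\,\Delta^{1/r'}.
\]
Young's inequality for products gives $\lambda\le\frac\theta2\E|\overline T/t|^r+C_0(\rho+2\lambda^2)$ with $C_0=C_0(r,\theta)$. The choice $c=\min(1/256,1/(4C_0))$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.k}]
Put $q=\lfloor k/2\rfloor$. The last assertion is Theorem \ref{thm.q}(ii), so let $q>q_*$. Each monomial in the expansion of the left side of \eqref{ros} involves at most $2q\le k$ variables. That moment is therefore the same as for independent variables, and Rosenthal's inequality gives $(R_{2q})$. By Theorem \ref{thm.q}(i), (a) implies (b). Clearly (b) implies (c). Assume (c).

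\smallskip\noindent\textbf{Step 1:} Proof that $t^{1/\alpha}G(t)\to0$.
Otherwise there are $a>0$ and arbitrarily large $t_0$ with $t_0^{1/\alpha}G(t_0)\ge2a$. Fix $s\in(1/\alpha,2)$, and choose $t\in(0,t_0]$ with $t^sG(t)\ge\frac12\sup_{0<x\le t_0}x^sG(x)$. Then $t^sG(t)\ge at_0^{s-1/\alpha}$. So $t\to\infty$ with $t_0$, and $t^{1/\alpha}G(t)\ge a$. Moreover
\[
\Psi_2(t)=2t^{-2}\int_0^txG(x)\,dx\le AG(t),\qquad A=\frac4{2-s}.
\]
Use Lemma \ref{lem.levy} with $r=2$ and $\theta=1/(2A)$, noting that $\E|\overline T/t|^2\le n\Psi_2(t)\le AnG(t)$. With $n_t=c/(AG(t))$, it gives
\[
\P(|S_{(n,1,\dots,1)}|>t/8)\ge\frac{c\,nG(t)}2\ge\frac{c^2}{4A}\qquad\text{for }\ \frac{n_t}2\le n\le n_t .
\]
For these $n$ we have $t\ge(Aa/c)^\alpha n^\alpha$. Since $n_t\to\infty$ and $\alpha p-2\ge-1$, this contradicts (c). The claim follows. As $1/\alpha<2$, it also gives $n\Psi_2(n^\alpha)\to0$.

\smallskip\noindent\textbf{Step 2:} Proof of \eqref{mom}.
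By Step 1, for any fixed $r$ and $\theta$, Lemma \ref{lem.levy} applies to $S_{\bn}$ with $t=|\bn|^\alpha$ for all but finitely many $\bn$. Put $\Phi_s(L)=\sum_{|\bn|\le L}|\bn|^{\alpha s-1}G(|\bn|^\alpha)$.

First let $r=2$, $0<s\le p$ and $s<2$. Multiply the inequality of the lemma by $|\bn|^{\alpha s-2}$ and sum over $|\bn|\le L$. By (c) and \eqref{hardy},
\begin{equation}\label{absorb}
\Phi_s(L)\le C_\theta+C\theta\,\Phi_s(L),
\end{equation}
where neither constant depends on $L$, and $C$ does not depend on $\theta$. Taking $\theta$ small shows that $\Phi_s$ is bounded. By Lemma \ref{lem.sum}, $\E(|X|^s(\log|X|)^{d-1})<\infty$. This proves \eqref{mom} if $p<2$.

If $p\ge2$, it shows that $\Psi_2(t)=O(t^{-s})$ for every $s<2$. Since $q>q_*$, it follows that
\begin{equation}\label{gauss}
\sum_{\bn}|\bn|^{\alpha p-2}\big(|\bn|\Psi_2(|\bn|^\alpha)\big)^q<\infty .
\end{equation}
Now take $r=2q$, and note that $r>2q_*\ge p$. Rosenthal's inequality, valid here by the same expansion as above, gives
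\[
\E|\overline T/t|^r\le C|\bn|\Psi_r(t)+C(|\bn|\Psi_2(t))^q .
\]
With \eqref{gauss}, the same summation yields \eqref{absorb} for $s=p$. So \eqref{mom} holds in this case too.

Finally, $\E X=0$ follows as at the end of the proof of Theorem \ref{thm.main}(iii).
\end{proof}

\section{Corollaries and further remarks}\label{sec.cor}

\subsection{The strong law and long-range dependence}

\begin{corollary}\label{cor.slln}
Let $1\le p<2$, $\alpha=1/p$, and let $v$ be a growth function. Then $v$ is admissible if and only if
\[
\frac{S_{\bn}-\E S_{\bn}}{|\bn|^{1/p}}\to0\quad\text{a.s. as }|\bn|\to\infty
\]
for every field that satisfies $(C_{r,v})$ with an envelope obeying \eqref{mom}.
\end{corollary}

\begin{proof}
If $v$ is admissible, \eqref{dyadic} and the Borel--Cantelli lemma give $M_{\bn}/|\bn|^{1/p}\to0$ a.s. along the points whose coordinates are powers of two. This suffices, since $M_{\bn}$ is monotone in $\bn$. If $v$ is not admissible, apply the second claim of Lemma \ref{lem.blocks} to the field constructed for Theorem \ref{thm.main}(ii).
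\end{proof}

For example, let $d=1$, $r=2$ and $1<p<2$. By Remark \ref{rem.test}, a variance bound $v(m)^2\asymp m^{2/p}(\log m)^{-b}$ guarantees the Marcinkiewicz--Zygmund law if and only if $b\ge3-2/p$.

\begin{corollary}
Let $\{\zeta_{\bn}\}$ be a stationary Gaussian field with standard normal marginals and correlation function $\rho$ tending to $0$ at infinity. Suppose that $\sum_{\bi,\bj\in R}|\rho(\bi-\bj)|\le C|R|^{2\gamma}$ for all rectangles $R$, where $1/2<\gamma<\alpha-(\alpha p-1)/2$. Let $X_{\bn}=f(\zeta_{\bn})$, with $f$ any Borel function such that the common law obeys \eqref{mom}. Then \eqref{BK} holds.
\end{corollary}

\begin{proof}
Let $c_j$ be the coefficients of $\1(\pm f>t)$ in the orthonormal Hermite basis, and put $\rho_0=1/\gamma-1\in(0,1)$. Nelson's hypercontractive inequality \cite{Nel} gives
\[
\sum_{j\ge0}\rho_0^jc_j^2\le\|\1(\pm f>t)\|_{1+\rho_0}^2\le G(t)^{2\gamma}.
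\]
At two sites with correlation $\rho$, the indicators have covariance $\sum_{j\ge1}\rho^jc_j^2$. This is at most $|\rho|\rho_0^{-1}G(t)^{2\gamma}$ if $|\rho|\le\rho_0$. There are at most $C|R|$ other pairs in $R$, each with covariance at most $G(t)$. The count in $R$ thus has variance at most $C(m+m^{2\gamma})$, where $m=|R|G(t)$. So $(C_{2,v})$ holds with the admissible function $v(x)=\max(x^{1/2},x^\gamma)$.
\end{proof}

These fields need not satisfy $(H_2)$. Fractional Gaussian noise with Hurst index $\gamma$ is an example.

\subsection{Mean convergence and convergence of series}

The next corollary answers Open Problem 5.4 of \cite{T24} affirmatively, in every dimension.

\begin{corollary}
Let $1\le p<2$. If $(H_2)$ holds and $\{|X_{\bn}|^p\}$ is uniformly integrable, then $M_{\bn}/|\bn|^{1/p}\to0$ in $L_p$ as $|\bn|\to\infty$.
\end{corollary}

\begin{proof}
Let $f_a(x)=\max(-a,\min(x,a))$. Both $f_a(x)$ and $x-f_a(x)$ are nondecreasing, so both transformed fields satisfy $(H_2)$ with the same constant. Apply Theorem \ref{thm.max} to the first with an exponent $s\in(p,2)$, and to the second with exponent $p$. This gives
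\[
\frac{\|M_{\bn}\|_p}{|\bn|^{1/p}}\le Ca|\bn|^{1/s-1/p}+C\sup_{\bi}\|X_{\bi}\1(|X_{\bi}|>a)\|_p .
\]
Let $|\bn|\to\infty$ and then $a\to\infty$.
\end{proof}

\begin{corollary}
Let $\{X_n,n\ge1\}$ be centered and satisfy $(R_{2q})$. If $\sum_n\E|X_n|^s<\infty$, where $1\le s\le2$ and $(s,q)\ne(2,1)$, then $\sum_nX_n$ converges a.s.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.max} and monotone convergence, $\E\sup_{k>n}|S_k-S_n|^s\le C\sum_{i>n}\E|X_i|^s\to0$.
\end{proof}

\subsection{Remarks on dependence structures}

Negatively dependent, extended negatively dependent, $\rho^*$-mixing and $\rho'$-mixing fields satisfy $(H_{2q})$ for all $q\ge1$; see \cite[Sections 1 and 5.3]{T24} and the references there. Extended negatively dependent variables also satisfy $(R_{2q})$ \cite{Shen}. Theorem \ref{thm.max} therefore gives maximal inequalities without logarithmic factors for all these classes.

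Remark 1.8 of \cite{T24} asks whether $2q$-wise independence implies $(H_{2q})$. For integer $q$ it does, by the standard expansion used in the proof of Theorem \ref{thm.k}. One more degree of independence gives no higher order. Indeed, Theorem \ref{thm.q} with $\alpha=1$ and $p=\ell+1$ yields, for each integer $\ell\ge1$, a $(2\ell+1)$-wise independent field that fails $(H_{2q})$ for every $q>\ell$.

The necessity in Theorem \ref{thm.main}(ii) concerns the whole class of fields satisfying $(C_{r,v})$. Our counterexamples are identically distributed but not stationary, and we do not claim that admissibility is necessary among stationary fields.

\appendix
\section{A summation lemma}

The first assertion below is well known; compare \cite[Lemma 2.1]{Gut78}.

\begin{lemma}\label{lem.sum}
Let $0<s<r$. Then $\E(|X|^s(\log|X|)^{d-1})<\infty$ if and only if $\sum_{\bn}|\bn|^{\alpha s-1}G(|\bn|^\alpha)<\infty$. In that case $\sum_N(N+1)^{d-1}2^{\alpha sN}\Psi_r(2^{\alpha N})<\infty$. Moreover, for every $X$ and every $L\ge1$,
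\begin{equation}\label{hardy}
\sum_{|\bn|\le L}|\bn|^{\alpha s-1}\Psi_r(|\bn|^\alpha)\le C+C\sum_{|\bn|\le L}|\bn|^{\alpha s-1}G(|\bn|^\alpha),
\end{equation}
where $C$ depends only on $d,\alpha,s,r$.
\end{lemma}

\begin{proof}
Group the indices into dyadic blocks and sum the resulting series, which are geometric up to polynomial factors. Uniformly in $x\ge0$, this gives
\begin{gather*}
1+\sum_{|\bn|^\alpha<x}|\bn|^{\alpha s-1}\asymp1+x^s(\log x)^{d-1},\\
\sum_{|\bn|^\alpha\ge x}|\bn|^{\alpha s-1}\Big(\frac x{|\bn|^\alpha}\Big)^r\le C\big(1+x^s(\log x)^{d-1}\big).
\end{gather*}
Putting $x=|X|$ in the first relation and taking expectations proves the equivalence.

By linearity, it is enough to prove \eqref{hardy} when $|X|$ is a constant $x$. If $x>L^\alpha$, the two sums are equal. If $x\le L^\alpha$, the sum on the right contains every $\bn$ with $|\bn|^\alpha<x$, and the two relations above give \eqref{hardy}. The assertion about the dyadic series follows by letting $L\to\infty$, since $\Psi_r(|\bn|^\alpha)\ge\Psi_r(2^{\alpha N})$ on each block of cardinality $2^{N-d}$.
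\end{proof}

\end{document}
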